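\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\McL}{\mathit{McL}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}

\begin{document}
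\title[The McLaughlin group and a symplectic eightfold]{The McLaughlin group and the birational automorphisms of a symplectic eightfold in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an eight-dimensional moduli space of stable sheaves on the Fermat quartic surface in characteristic three whose Mukai vector has divisibility three. We prove that the McLaughlin group acts faithfully on a smooth projective symplectic model of $M$. This answers a question of Mukai. We also determine the movable cone of $M$, and give generators of its birational automorphism group modulo a finite normal subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the finite groups of symplectic autoequivalences of $K3$ surfaces which fix a stability condition are subgroups of the Conway group fixing a sublattice of rank at least four of the Leech lattice (Gaberdiel--Hohenegger--Volpato \cite{GHV}, Huybrechts \cite{Hu}). Huybrechts used this to obtain actions on moduli spaces of stable objects. The McLaughlin group $\McL$, the sporadic simple group of order $898{,}128{,}000$, fixes only a sublattice of rank two. It acts on no complex manifold of $K3^{[n]}$-type (Remark \ref{nolift}).

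In positive characteristic there is more room, as is well known for $K3$ surfaces (Dolgachev--Keum \cite{DK}). The Fermat quartic surface $S$ in characteristic $3$ is supersingular with Artin invariant $1$, and the simple group $U_4(3)$ acts on it. Its automorphism group was determined by Kond\=o--Shimada \cite{KS}. Now $U_4(3)$ has index $275$ in $\McL$. Mukai \cite{Mu} found an eight-dimensional moduli space of bundles on $S$ carrying $275$ classes of norm $-2$ which form the McLaughlin graph, and asked whether $\McL$ acts on it birationally. Its Mukai vector $v$, an element of the Mukai lattice $N$ of $S$, satisfies
\begin{equation}\label{v}
v^2=6,\qquad (v,N)=3\Z .
\end{equation}
This case lies outside the results of Fu--Li \cite{FL}, who assume that $v$ is coprime to the characteristic, and outside the Torelli theorem of Yang \cite{Ya}, which needs a larger characteristic.

In this paper we answer Mukai's question affirmatively, in a stronger form. Fix any $v$ of positive rank satisfying \eqref{v} and a general polarization $H$. Put $M=M_H(v)$ and $L=v^\perp\subset N$. Let $\cD$ be an open chamber of the $(-2)$-reflection group of $L$, and let $\Gamma$ be its stabilizer in $O(L)$.

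\begin{theorem}\label{main}
\begin{enumerate}
\item There is a smooth projective symplectic variety $X$, isomorphic to $M$ in codimension one, on which $\McL{:}2$ acts faithfully and biregularly. The subgroup $\McL$ preserves the symplectic form. The variety $X$ is again a moduli space of stable sheaves on $S$.
\item The interior of the movable cone of $M$ is identified with $\cD$, and
\[\Bir(M)\cong K\rtimes\Gamma,\]
where $K$ is the finite group of automorphisms acting trivially on $\NS(M)_\Q$.
\item The group $\Gamma$ is infinite. It is generated by $\McL{:}2$ and three involutions $\iota_b,\iota_c,\iota_d$.
\end{enumerate}
\end{theorem}

These assertions are Theorems \ref{McL}, \ref{Bir} and \ref{gen}. The involutions belong to the faces of a finite polyhedron $\cC(L)\subset\overline\cD$, which is a section of Conway's chamber of $\II_{1,25}$. The faces are listed in Table \ref{faces}. The $275$ classes of Mukai define those of type $(a)$.

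\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & Diagram & Norm & Number of faces & Stabilizer in $\McL$\\ \hline
$(a)$ & $A_2\oplus2A_1$ & $-2$ & $275$ & $U_4(3)$\\
$(b)$ & $2A_2$ & $-3/2$ & $275$ & $U_4(3)$\\
$(c)$ & $A_3\oplus A_1$ & $-4/3$ & $2\cdot2025$ & $M_{22}$\\
$(d)$ & $A_4$ & $-5/6$ & $2\cdot7128$ & $U_3(5)$\\ \hline
\end{tabular}
\medskip
\caption{The faces of $\cC(L)$}\label{faces}
\end{table}

We do not prove that $K$ is trivial. Nor do we treat Mukai's further question on the relation between $M$ and his cubic fourfold with eleven cusps.

The group $\Gamma$ is computed by the method of Borcherds \cite{Bo} and Kond\=o \cite{Ko}. To realize it geometrically we use autoequivalences in place of a Torelli theorem, following the ideas of Bridgeland \cite{Br}, Bayer--Macr\`\i\ \cite{BM} and Huybrechts \cite{Hu} over $\C$. We restrict to stability conditions with central charge $-v+ih$, $h\in\cD$. For these, \eqref{v} forces every strictly semistable object to have exactly two stable factors. Hence no wall changes the moduli space in codimension one.

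Section \ref{pre} collects the known results that we need. Section \ref{lat} determines $\Gamma$. Section \ref{auto} constructs autoequivalences of $S$. Section \ref{models} gives the action of $\McL$, and Section \ref{last} determines the movable cone and $\Bir(M)$.

\medskip
\noindent{\bf Notations and convention.}
The base field $k$ is algebraically closed of characteristic $3$. Root lattices are negative definite, and a \emph{root} is a vector of norm $-2$. For an even lattice $T$, we write $T^*$ for its dual and $\widetilde O(T)$ for the group of isometries acting trivially on $T^*/T$. Autoequivalences are of Fourier--Mukai type. Finite groups are named as in \cite{At}.

\section{Preliminaries}\label{pre}

\subsection{The Mukai lattice of the Fermat quartic surface}
The lattice $\NS(S)$ has signature $(1,21)$ and discriminant group $(\Z/3\Z)^2$, and $\mathrm{Aut}(S)$ acts faithfully on it (see \cite{KS}). It contains the hyperbolic plane $U$. The Mukai lattice is $N=\Z\oplus\NS(S)\oplus\Z$ with the pairing
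\[((r,c,s),(r',c',s'))=c\cdot c'-rs'-r's.\]
It has signature $(2,22)$. As no even unimodular lattice has this signature, the discriminant form of $N$ is anisotropic. Thus $(w,N)=\Z$ for every primitive isotropic $w\in N$. Anisotropy also gives a class $\alpha\in3\NS(S)^*$ with $\alpha^2=-12$, and then $v=(3,\alpha,-3)$ satisfies \eqref{v}.

Let $\widetilde O^+(N)\subset\widetilde O(N)$ be the subgroup preserving the orientation of positive planes.

\begin{lemma}\label{Kneser}
The group $\widetilde O^+(N)$ is generated by the reflection in $v(\cO_S)=(1,0,1)$ and the isometries given by tensoring with line bundles. It is transitive on primitive isotropic vectors.
\end{lemma}
\begin{proof}
The lattice $N$ has real Witt index $2$, contains a root, and has rank at least $22$ modulo every prime. By Kneser's theorem \cite[Theorem 1.1, Corollary 1.2]{GHS}, $\widetilde O^+(N)$ is generated by reflections in roots. The isometries in the statement generate a group containing all Eichler transvections attached to $(0,0,1)$ and $(1,0,0)$. By Eichler's criterion \cite[Proposition 3.3]{GHS}, this group is transitive on the vectors $x$ of a given norm with $(x,N)=\Z$. This applies to roots and to primitive isotropic vectors.
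\end{proof}

By \eqref{v}, the lattice $L$ has signature $(1,22)$ and $L^*/L\cong\Z/6\Z$. So $g\in O(L)$ acts on $L^*/L$ by a sign $\epsilon(g)$. We define $\tilde g\in\widetilde O(N)$ by
\begin{equation}\label{ext}
\tilde g(v)=v,\qquad \tilde g|_L=\epsilon(g)\,g .
\end{equation}

\subsection{Moduli spaces of sheaves}
We call $H$ \emph{general} if it lies on no wall for $v$ in the ample cone. Since $v$ is primitive, semistable sheaves are then stable. On a moduli space of simple objects of class $v$, determinant line bundles define a linear map $\theta$ from $L$ to divisor classes. For a family $\mathcal E$ over a smooth projective curve $C$ it satisfies
\begin{equation}\label{theta}
\theta(x)\cdot C=(x,v(Rp_{S*}\mathcal E)).
\end{equation}

\begin{proposition}\label{lift}
The space $M=M_H(v)$ is a smooth irreducible projective variety of dimension $8$ with a symplectic form. Moreover:
\begin{enumerate}
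\item $\theta:L_\Q\to\Pic(M)_\Q=\NS(M)_\Q$ is an isomorphism, and $\theta(x)^8=105\,(x^2)^4$.
\item For each root $s\in L$, a non-zero multiple of $\theta(s)$ is effective.
\end{enumerate}
\end{proposition}
\begin{proof}
A $K3$ surface with at most ten line bundles, one of them ample, lifts to a discrete valuation ring of characteristic $0$ (\cite[Appendix A]{LO}, \cite[Proposition 1.5]{Ch}). Lift $S$ together with $H$, $c_1(v)$ and, for (2), $c_1(s)$. The relative moduli space is projective \cite{La}, and all its points are stable.

For a stable sheaf $E$, the trace $\Ext^2(E,E)\to H^2(\cO_S)$ is dual to the inclusion of the scalars in $\Hom(E,E)$. It is therefore an isomorphism, although $3$ divides the rank. The trace of the obstruction to deforming $E$ is the obstruction for $\det E$, which vanishes. Thus the relative moduli space is smooth. Serre duality on $\Ext^1(E,E)$ gives the symplectic form.

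By Yoshioka \cite{Yo}, the geometric generic fiber is of $K3^{[4]}$-type, and $\theta$ identifies the cohomological $v^\perp$ isometrically with its $H^2$. Smooth proper base change shows that $M$ is connected, that $b_1=0$ and $b_2=23$, and that (1) holds. Assertion (2) holds on the generic fiber (\cite[Theorem 9.17]{Ma}, \cite[Theorem 12.4]{BM}), and effectivity specializes.
\end{proof}

\subsection{Stability conditions}\label{stab}
We consider stability conditions $\sigma=(Z,\cP)$ on $D^b(S)$ with the support property with respect to $N$. We write $Z=(\Omega,\,\cdot\,)$ with $\Omega\in N_\C$. A stable object has a class of norm at least $-2$. Two non-isomorphic stable objects of the same phase, with classes $a_1,a_2$, have $\dim\Ext^1=(a_1,a_2)$.

For real classes $\beta,\omega$ with $\omega$ ample and $\omega^2>2$, there is a stability condition $\sigma_{\beta,\omega}$ with $\Omega=\exp(\beta+i\omega)$. It depends continuously on $(\beta,\omega)$. Its category $\cP(1)$ consists of the complexes in degrees $-1,0$ such that $\mathcal H^0$ has finite length and $\mathcal H^{-1}$ is zero or torsion free and $\mu_\omega$-semistable of slope $\beta\cdot\omega$. Tensoring with a line bundle translates $\beta$, and the derived dual changes the sign of $\beta$, up to shift. See \cite{Br} and \cite[Proposition 2.11]{BM}. This tilting construction does not depend on the characteristic; see \cite[\S1]{MYY} and \cite[\S25]{BLMNPS}.

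Consider the set of $\Omega$ whose real and imaginary parts span a positive plane, and let $P^+$ be its component containing $\exp(i\omega)$. Let $P_0^+\subset P^+$ be the complement of the hyperplanes orthogonal to roots. Let $\Stab^\dagger$ be the component of the preimage of $P^+_0$ containing the $\sigma_{\beta,\omega}$. We use the following facts, all valid over $k$.

\begin{itemize}
\item[(S1)] The map $\Stab^\dagger\to P_0^+$ is a covering. Along a path on which $\im Z$ is constant, the categories $\cP((0,1])$ and $\cP(1)$ are constant. This holds for any $2$-Calabi--Yau category (\cite[Proposition 8.3]{Br}, \cite{Ba}).
\item[(S2)] For a given object, stability is an open condition and semistability a closed condition on $\sigma$. For a given class, the walls are locally finite. These are consequences of the support property \cite[\S9]{Br}.
\item[(S3)] For $\sigma\in\Stab^\dagger$, the stable objects of a given class and phase form an open subspace of finite type of the algebraic space of simple complexes. If $Z(v)\in\R_{<0}$ and all semistable objects of class $v$ are stable, then $\theta(\im\Omega)$ is nef on their moduli space. See \cite[Theorems 21.24, 21.25]{BLMNPS}. These apply to $\sigma_{0,tH}$ by \cite[Theorem 25.3]{BLMNPS}, and then to all of $\Stab^\dagger$ by \cite[Theorem 22.2]{BLMNPS}.
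\item[(S4)] For $b\ll0$ and then $t\gg0$, the $\sigma_{bH,tH}$-(semi)stable objects of class $v$ in the heart are the $H$-Gieseker (semi)stable sheaves of class $v$ \cite[\S2]{MYY}.
\end{itemize}

An anti-autoequivalence $\Phi$ acts on stability conditions by $\cP'(\phi)=\Phi\cP(2-\phi)$ and $Z'(\Phi E)=\overline{Z(E)}$.

\subsection{The Leech lattice and Conway's chamber}
Let $\Lambda$ be the positive definite Leech lattice, and write $\II_{1,25}=U\oplus\Lambda(-1)$. By Conway \cite[Chap.~27]{CS}, the reflection group of $\II_{1,25}$ has a closed chamber $\cC$ whose simple roots, the \emph{Leech roots} $r_\lambda$, are indexed by $\lambda\in\Lambda$. They satisfy
\[(r_\lambda,r_\mu)=\tfrac12|\lambda-\mu|^2-2,\qquad (\rho,r_\lambda)=1\]
for an isotropic vector $\rho$. The symmetry group of $\cC$ is the affine isometry group $Co_\infty$ of $\Lambda$, and it fixes $\rho$.

\begin{proposition}[Borcherds {\cite[Lemmas 4.1, 4.2]{Bo}}]\label{Bor}
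Let $R$ be spanned by a non-empty spherical diagram of Leech roots. Then $\cC\cap R^\perp_\R$ has finitely many faces, and the projection of $\rho$ lies in its interior.
\end{proposition}

Its faces of codimension one correspond to the Leech roots which extend the diagram to a spherical one.

The group $O(\Lambda)$ is transitive on the vectors $u$ of norm $6$, with stabilizer $Co_3$, and $Co_3$ acts irreducibly on $u^\perp$. There are $552$ vectors $a$ of norm $4$ with $u\cdot a=3$, and $11178$ vectors $x$ of norm $4$ with $u\cdot x=2$. The group $Co_3$ is transitive on the former, with stabilizer $\McL$ \cite[Chap.~10]{CS}. A non-trivial complex representation of $\McL$ has degree at least $22$. The proper subgroups of $\McL$ of index at most $7128$ are $U_4(3)$, $M_{22}$ and $U_3(5)$, of index $275$, $2025$ and $7128$ \cite{At}.

\section{The symmetry group of the chamber $\cD$}\label{lat}

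Fix $u$ and $a$ as above. The Leech roots $\alpha_1=r_0$, $\alpha_2=r_u$, $\alpha_3=r_a$ span a lattice $R\cong A_2\oplus A_1$. The group $Co_\infty$ is transitive on labelled diagrams of this type. The pointwise stabilizer of the diagram is $\McL$, and its stabilizer as a set is $G=\McL{:}2$.

\begin{lemma}\label{L}
$L\cong R^\perp\cong U\oplus2E_8\oplus A_5$. In particular, $L$ is spanned by its roots.
\end{lemma}
\begin{proof}
All three lattices are even, of signature $(1,22)$, with discriminant group of order $6$. The four discriminant forms of order $6$ have the distinct signatures $\pm1\pm2$ modulo $8$. So the lattices belong to one genus, which has one class \cite[Corollary 1.13.3]{Ni}.
\end{proof}

We identify $L$ with $R^\perp$ in such a way that $\cC(L):=\cC\cap L_\R$ lies in $\overline\cD$. The group $G$ acts faithfully on $L$, since $G\setminus\McL$ acts as $-1$ on $L^*/L$. Twice the projection of $\rho$ is
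\[h_0=2\rho+2\alpha_1+2\alpha_2+\alpha_3\in L.\]
It lies in $\cD$, is fixed by $G$, and satisfies
\begin{equation}\label{h0}
h_0^2=10,\qquad (h_0,L)\subset2\Z.
\end{equation}

\begin{lemma}\label{count}
The faces of $\cC(L)$ are as in Table \ref{faces}. The group $\McL$ is transitive on the Leech roots which define a face and have given inner products with $\alpha_1,\alpha_2,\alpha_3$.
\end{lemma}
\begin{proof}
A Leech root $r_x$ defining a face is joined to $(a)$ no $\alpha_i$, $(b)$ $\alpha_3$ only, $(c)$ one of $\alpha_1,\alpha_2$ only, or $(d)$ $\alpha_3$ and one of $\alpha_1,\alpha_2$. Its projection to $L_\Q$ has norm $-2$, $-2+\frac12$, $-2+\frac23$ or $-2+\frac12+\frac23$, respectively.

In the cases $(a)$ and $(b)$, $x$ is one of the $552$ vectors, with $a\cdot x=2$ and $1$ respectively. Each of the $550$ vectors other than $a$ and $u-a$ is of one of these kinds. The map $x\mapsto u-x$ exchanges the kinds, so each has $275$ members.

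In the cases $(c)$ and $(d)$, suppose that $r_x$ is joined to $\alpha_2$. Then $x$ is one of the $11178$ vectors, with $a\cdot x=2$ and $1$ respectively. Fix such an $x$ and let $a'$ run through the $552$ vectors. Since $a'\cdot x\le2$ and $(u-a')\cdot x\le2$, we have $a'\cdot x\in\{0,1,2\}$. Irreducibility of $u^\perp$ gives
\[\sum_{a'}(a'\cdot x-1)^2=\sum_{a'}\bigl((a'-\tfrac u2)\cdot x\bigr)^2=\frac{552}{23}\cdot\frac52\cdot\frac{10}3=200.\]
So the three values occur $100$, $352$ and $100$ times. Double counting gives $11178\cdot100/552=2025$ and $11178\cdot352/552=7128$. The same holds for $\alpha_1$.

The fixed space of $\McL$ in $\Lambda_\R$ is the plane spanned by $u$ and $a$, which contains none of these vectors $x$. Hence every orbit has length $275$, $2025$ or $7128$. None of these numbers is a sum of smaller ones among them. This proves transitivity and determines the stabilizers.
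\end{proof}

\begin{lemma}\label{inv}
Let $\delta$ be the projection of a Leech root $r$ of type $(b)$, $(c)$ or $(d)$. There is an involution $\iota\in\Gamma$ with $\iota(h_0)=h_0+m\delta$ for some $m>0$.
\end{lemma}
\begin{proof}
Let $R'=\langle R,r\rangle$, and let $w_0$ be the longest element of its Weyl group. By Lemma \ref{count}, $Co_\infty$ is transitive on labelled diagrams of the type of $R'$. So some $\tau\in Co_\infty$ induces the diagram involution $-w_0$. The pointwise stabilizer of the diagram is $U_4(3)$, $M_{22}$ or $U_3(5)$. Any group containing one of these with index $2$ splits over it \cite{At}. We may therefore assume that $\tau^2=1$.

The involution $w_0\tau$ is $-1$ on $R'$ and equals $\tau$ on $R'^\perp$. Let $\iota$ be its restriction to $L$. It negates $\delta$ and fixes the projection of $h_0$ to $\delta^\perp$, which gives the formula. It also preserves the face $\cC(L)\cap\delta^\perp$. By the norms in Table \ref{faces}, $\delta$ is not proportional to a root, so a general point of this face lies in $\cD$. Hence $\iota(\cD)=\cD$.
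\end{proof}

Choose such involutions $\iota_b,\iota_c,\iota_d$, one for each type. They need not be reflections. As in \cite{KM}, the formula of Lemma \ref{inv} is enough for the reduction argument of \cite{Ko}.

\begin{theorem}\label{gen}
The group $\Gamma$ is infinite and is generated by $G$ and $\iota_b,\iota_c,\iota_d$.
\end{theorem}
\begin{proof}
Let $\Gamma'$ be the subgroup which they generate. Given a coset $\Gamma'g$ in $\Gamma$, choose $g$ in it so that the positive integer $(gh_0,h_0)$ is minimal. Suppose that $(gh_0,\delta)<0$ for a face of type $(b)$, $(c)$ or $(d)$. A $G$-conjugate $\iota$ of one of the three involutions then gives
\[(\iota gh_0,h_0)=(gh_0,h_0)+m(gh_0,\delta)<(gh_0,h_0),\]
which is impossible. The inequalities of type $(a)$ hold because $gh_0\in\cD$. Thus $gh_0\in\cC(L)$.

Extend $g$ to $\II_{1,25}$ by $\epsilon(g)$ on $R$, and compose with the Weyl group of $R$ so that $\{\alpha_1,\alpha_2,\alpha_3\}$ is preserved. Then $g\cC(L)$ is a face of the chamber $g\cC$, and $gh_0$ is in its relative interior. Hence $g\cC(L)=\cC(L)$. By our normalization on $R$ we get $g\cC=\cC$, that is, $g\in G$.

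If $\Gamma$ were finite, it would fix a ray in $\cD$. The only ray fixed by $\McL$ is that of $h_0$, and $\iota_b$ moves it.
\end{proof}

\section{Autoequivalences of the Fermat quartic surface}\label{auto}

Let $\mathcal G_0$ be the group of autoequivalences which preserve $\Stab^\dagger$ and act trivially on $N$. Over $\C$, Proposition \ref{deck} below is due to Bridgeland \cite{Br}. We give a proof over $k$, starting with the monodromy around a root $\delta\in N$.

Take $\Omega_0\in P^+\cap\delta^\perp$ very general, so that $\im Z_0$ vanishes on $N$ only along $\Z\delta$. Put $\Omega_t=\Omega_0-t\delta/2$ for $t\in\C$, so that $Z_t(\delta)=t$. The kernel of $Z_0$ on $N_\R$ is negative definite. Hence, for small $\varepsilon>0$,
\begin{equation}\label{mass}
|Z_t(x)|>2\varepsilon\quad\text{whenever } |t|\le2\varepsilon,\ x\in N\setminus\{0,\pm\delta\},\ x^2\ge-2 .
\end{equation}
Let $\sigma_t=(Z_t,\cP_t)\in\Stab^\dagger$ be a continuous lift over $\{0<|t|\le2\varepsilon,\ \im t\ge0\}$. By \eqref{mass}, a $\sigma_t$-semistable object of class $\pm\delta$ is stable. By (S2) it is then stable for all $t$.

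\begin{lemma}\label{half}
If there is a stable object $A$ of class $\delta$, then $\sigma_\varepsilon=T_A^{-1}\sigma_{-\varepsilon}$, where $T_A$ is the spherical twist. Otherwise $\sigma_\varepsilon$ and $\sigma_{-\varepsilon}$ have the same heart.
\end{lemma}
\begin{proof}
Put $\cA=\cP_{-\varepsilon}((0,1])$. Let $E\in\cP_{-\varepsilon}((0,1))$. For small $\eta>0$, $E$ lies in $\cP_{-\varepsilon+i\eta}((0,1])$, which equals $\cP_{\varepsilon+i\eta}((0,1])$ by (S1). Letting $\eta\to0$, we obtain
\begin{equation}\label{incl}
\cP_{-\varepsilon}((0,1))\subset\cP_\varepsilon([0,1]).
\end{equation}
A $\sigma_{\pm\varepsilon}$-stable object of integral phase has class $\pm\delta$. If there is none, \eqref{incl} is an inclusion of hearts, and hence an equality.

Otherwise shift $A$ so that $A\in\cP_{-\varepsilon}(1)$. Then $A\in\cP_\varepsilon(0)$. Since $\delta^2<0$, every $\sigma_{\pm\varepsilon}$-stable object of integral phase is a shift of $A$. Thus $\cA\subset\cP_\varepsilon([0,1])$. For $E\in\cA$, consider the triangle
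\[T_A^{-1}E\longrightarrow E\longrightarrow\bigoplus_{j=0}^2\Ext^j(E,A)^\vee\otimes A[j].\]
As $A$ is simple in $\cA$, the component $j=0$ is an epimorphism. So $T_A^{-1}E$ is an extension of an object of $\cA$ by copies of $A[1]$, and it lies in $\cP_\varepsilon([0,1])$. It has no factor of phase $0$, because
\[\Hom(T_A^{-1}E,A)=\Hom(E,A[-1])=0.\]
Hence $T_A^{-1}\cA\subset\cP_\varepsilon((0,1])$, and these two hearts coincide. Finally, the reflection in $\delta$ sends $\Omega_{-\varepsilon}$ to $\Omega_\varepsilon$.
\end{proof}

\begin{proposition}\label{deck}
The group $\mathcal G_0$ acts simply transitively on each fiber of $\Stab^\dagger\to P_0^+$.
\end{proposition}
\begin{proof}
The space $P^+$ is a $GL_2^+(\R)$-bundle over a contractible domain. So $\pi_1(P_0^+)$ is generated by the rotation loop and by loops which follow a path, circle once around some $\delta^\perp$, and return. The circle may be centered at a very general point $\Omega_0$.

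The rotation loop lifts to a path from $\sigma$ to $\sigma[\pm2]$. For a loop of the second kind, apply Lemma \ref{half} to $(\delta,t)$ and then to $(-\delta,-t)$. Its lift starting at $\sigma$ ends at $T_A^{-2}\sigma$ or at $\sigma$. This proves transitivity.

If $\Phi\in\mathcal G_0$ fixes one point, then it fixes all of $\Stab^\dagger$, being a deck transformation. In particular it fixes $\sigma_{\beta,\omega}$. So it permutes the objects of class $(0,0,1)$ in $\cP(1)$, which are the skyscraper sheaves. Hence $\Phi$ is an automorphism of $S$ composed with tensoring by a line bundle \cite[Corollary 5.23]{HuFM}. Both are trivial, since $\Phi$ acts trivially on $N$.
\end{proof}

\begin{proposition}\label{realize}
Every element of $\widetilde O^+(N)$ is induced by an autoequivalence preserving $\Stab^\dagger$. Every other element of $\widetilde O(N)$ is induced by an anti-autoequivalence preserving $\Stab^\dagger$.
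\end{proposition}
\begin{proof}
Shifts, tensor products with line bundles and the derived dual preserve $\Stab^\dagger$ by \S\ref{stab}. The functor $R\mathcal Hom(-,\cO_S)[1]$ induces $(r,c,s)\mapsto(-r,c,-s)$, which lies in $\widetilde O(N)\setminus\widetilde O^+(N)$. By Lemma \ref{Kneser}, it remains to treat $T_{\cO_S}$.

Let $\omega$ be a very general real ample class with $\omega^2=2$. The only roots orthogonal to $\exp(i\omega)$ are $\pm\delta$, where $\delta=v(\cO_S)$. The sheaf $\cO_S$ is $\sigma_{0,t\omega}$-semistable for $t>1$. An estimate like \eqref{mass} holds on a small neighborhood $V$ of $\exp(i\omega)$. So $\cO_S$ is stable on a whole component of the preimage of $V\setminus\delta^\perp$. Lemma \ref{half} applies there with $A=\cO_S$, and shows that $T_{\cO_S}$ preserves $\Stab^\dagger$.
\end{proof}

\begin{lemma}\label{sameim}
Let $\sigma,\sigma'\in\Stab^\dagger$ have $\im\Omega=\im\Omega'=x$, where $x$ is orthogonal to no root of $N$. Then some $\Phi\in\mathcal G_0$ maps $\cP(1)$ onto $\cP'(1)$.
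\end{lemma}
\begin{proof}
The set $\{\Omega\in P^+:\im\Omega=x\}$ is convex and is contained in $P_0^+$. Lift the segment from $\Omega$ to $\Omega'$, and apply (S1) and Proposition \ref{deck}.
\end{proof}

\section{The action of the McLaughlin group}\label{models}

Let $L^+$ be the component of $\{h\in L_\R:h^2>0\}$ on which $\Omega_h:=-v+ih$ lies in $P^+$. We take $\cD\subset L^+$. A root orthogonal to $\Omega_h$ lies in $L$ and is orthogonal to $h$. So $\Omega_h\in P_0^+$ for $h\in\cD$. Since $\cD$ is convex, we can fix a continuous lift
\[\cD\to\Stab^\dagger,\qquad h\mapsto\sigma_h=(Z_h,\cP_h).\]
Put
\[Y=\{y\in L^*:\ 2y\in L,\ y^2=-3/2\text{ or }-7/2\}.\]
The hyperplanes $y^\perp$, $y\in Y$, are locally finite in $L^+$. We call $h\in\cD$ \emph{generic} if it lies on none of them. The components of the set of generic points are called \emph{cells}.

\begin{lemma}\label{two}
Let $E\in\cP_h(1)$ be strictly semistable of class $v$. Then $E$ has exactly two stable factors, of classes $v/2\pm y$ with $y\in Y$ and $(y,h)=0$.
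\end{lemma}
\begin{proof}
The classes $a_j$ of the factors satisfy $(a_j,h)=0$, $(a_j,v)>0$ and $\sum(a_j,v)=6$. By \eqref{v} there are two of them, and $(a_j,v)=3$. Thus $a_j=v/2\pm y$ with $y\in L^*$, $2y\in L$ and $(y,h)=0$. As $v$ is primitive, $y\neq0$, and so $y^2<0$. Finally, $a_j^2=3/2+y^2$ is an even integer which is at least $-2$.
\end{proof}

For generic $h$, let $M_h$ be the moduli space of objects of class $v$ in $\cP_h(1)$. All of them are stable. By (S2), $M_h$ depends only on the cell of $h$. The use of an isotropic vector in the next proof is due to Minamide--Yanagida--Yoshioka \cite{MYY2}.

\begin{lemma}\label{Gies}
For generic $h$, an autoequivalence induces an isomorphism $M_h\cong M_{H'}(v')$, where $v'$ has positive rank and satisfies \eqref{v}, and $H'$ is general. In particular, Proposition \ref{lift} holds for $M_h$. The class $\theta(h)$ is ample on $M_h$.
\end{lemma}
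\begin{proof}
The space $h^\perp\subset N_\R$ is indefinite, and rational isotropic lines are dense among the isotropic lines of $N_\R$. So there is a primitive isotropic $w\in N$, with $(w,v)>0$, such that $w^\perp$ meets the cell of $h$. Replace $h$ by a very general point of this intersection. Then $N\cap h^\perp$ is the saturation of $\Z v+\Z w$.

This sublattice is already saturated. Indeed, if $v=mw+nz$ with $z\in N$, then $v^2=6$ gives $n\mid3$. If $n=\pm3$, then $3\nmid m$ and $(w,N)\subset3\Z$, which is impossible. Hence all norms in $N\cap h^\perp$ are divisible by $3$, and no root is orthogonal to $h$.

By Lemma \ref{Kneser}, choose $\gamma\in\widetilde O^+(N)$ with $\gamma w=(0,0,1)$. Then $v':=-\gamma v=(r,c,s)$ has $r>0$, and
\[\gamma h=(0,\omega,\beta\cdot\omega),\qquad\beta=c/r,\]
for some $\omega\in\NS(S)_\R$. The class $\omega$ lies in the positive cone because $\gamma\Omega_h\in P^+$. It is orthogonal to no non-zero element of $\NS(S)$, by our description of $N\cap h^\perp$. After composing $\gamma$ with reflections in roots of $\NS(S)$, we may assume that $\omega$ is ample.

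Apply Proposition \ref{realize} and Lemma \ref{sameim}, the latter to a rescaling of $\sigma_{\beta,t\omega}$ with $t\gg0$. We obtain an autoequivalence which induces $\gamma$ and maps $\cP_h(1)$ onto the category $\cP(1)$ of $\sigma_{\beta,t\omega}$. So all objects of class $-v'$ in this category are simple. By its description in \S\ref{stab}, they are exactly the $F[1]$ with $F$ a $\mu_\omega$-semistable sheaf of class $v'$, and every such $F$ is $\mu_\omega$-stable. As $\omega$ lies on no wall, these sheaves form $M_{H'}(v')$ for a general polarization $H'$ whose ray is close to $\omega$.

By (S3), $\theta$ maps the cell of $h$ to an open set of nef classes. These classes are therefore ample.
\end{proof}

\begin{lemma}\label{MisMh}
An autoequivalence induces an isomorphism $M\cong M_h$ for some generic $h$.
\end{lemma}
\begin{proof}
By (S4), $M$ is the moduli space of $\sigma$-semistable objects for some $\sigma\in\Stab^\dagger$, and all of these are stable. Rotate $\sigma$ so that they have phase $1$. Then $x=\im\Omega$ lies in $L^+$. By (S2) we may perturb $\sigma$ so that $N\cap x^\perp=\Z v$. An element $g$ of the reflection group of $L$ sends $x$ to a generic $h\in\cD$. Now apply Proposition \ref{realize} to $\tilde g$, and then Lemma \ref{sameim}.
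\end{proof}

\begin{lemma}\label{codim}
For generic $h$ and $h'$, the objects stable for both $\sigma_h$ and $\sigma_{h'}$ form a common open subset of $M_h$ and $M_{h'}$. Its complement in each has codimension at least two.
\end{lemma}
\begin{proof}
Openness is (S3). It suffices to treat two cells whose closures share a point $h_1\in\cD$. By (S2), the $\sigma_{h_1}$-stable objects of class $v$ and phase $1$ belong to both spaces, and all other points are strictly $\sigma_{h_1}$-semistable. By Lemma \ref{two}, the latter are non-split extensions of stable objects of classes $a_1,a_2=v/2\pm y$, for finitely many $y$.

Put $e=a_1^2=a_2^2\in\{0,-2\}$. Then $(a_1,a_2)=3-e$. By (S3), the stable objects of class $a_j$ form a space of finite type, of dimension at most $e+2$. So the extensions form a locus of dimension at most
\[2(e+2)+(3-e)-1=e+6\le6.\qedhere\]
\end{proof}

From now on we regard all the $M_h$ as birational models of $M$, by Lemmas \ref{MisMh} and \ref{codim}. The maps between the $M_h$ are the identity on objects, so they are compatible with $\theta$. In this way we identify $\NS(M)_\Q$ with $L_\Q$.

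\begin{proposition}\label{action}
There is a homomorphism $\Gamma\to\Bir(M)$, $g\mapsto f_g$, such that $f_{g*}\theta(x)=\theta(gx)$. For generic $h$, the map $f_g$ is an isomorphism $M_h\to M_{gh}$.
\end{proposition}
\begin{proof}
The isometry $\tilde g$ of \eqref{ext} lies in $\widetilde O^+(N)$ exactly when $\epsilon(g)=1$. Let $\Phi$ induce $\tilde g$ as in Proposition \ref{realize}. For either sign, $\Phi\sigma_h$ has central charge $-v+igh$. By Proposition \ref{deck} and the connectedness of $\cD$, there is a choice $\Phi_g$ of $\Phi$, unique up to isomorphism, such that
\[\Phi_g\sigma_h=\sigma_{gh}\qquad\text{for all }h\in\cD.\]
Uniqueness gives $\Phi_g\Phi_{g'}\cong\Phi_{gg'}$. Define $f_g$ by $E\mapsto\Phi_gE$.

Applying $\Phi_g$ to a family over a curve changes $v(Rp_{S*}\mathcal E)$ by $\epsilon(g)\tilde g$, modulo $v$. In the contravariant case the sign comes from Serre duality on the curve. The formula for $f_{g*}$ now follows from \eqref{theta}.
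\end{proof}

\begin{theorem}\label{McL}
The vector $h_0$ is generic. The group $G=\McL{:}2$ acts faithfully and biregularly on the smooth projective variety $X=M_{h_0}$, and it fixes the ample class $\theta(h_0)$. The subgroup $\McL$ preserves the symplectic form.
\end{theorem}
\begin{proof}
By \eqref{h0}, $h_0/2$ represents the unique element of order two in $L^*/L$. So every $y\in Y$ has the form $h_0/2+x$ with $x\in L$. Then $(y,h_0)=5+(x,h_0)$ is odd, and $h_0$ is generic.

By Proposition \ref{action}, $G$ acts on $X$. The action is faithful because it is faithful on $L$. An autoequivalence respects Yoneda products, so it multiplies the symplectic form by a regular function on $X$, that is, by a constant. As $\McL$ is perfect, it acts by autoequivalences and these constants are $1$.
\end{proof}

\begin{remark}\label{nolift}
The group $\McL$ does not act non-trivially on a complex manifold of $K3^{[n]}$-type. Such an action would fix a K\"ahler class and the symplectic form, and hence a three-dimensional subspace of the $23$-dimensional space $H^2$. It would therefore be trivial on $H^2$, on which the automorphism group acts faithfully.
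\end{remark}

\section{The birational automorphism group}\label{last}

Let $\Mov(M)$ denote the interior of the movable cone of $M$.

\begin{lemma}\label{Mov}
$\Mov(M)=\theta(\cD)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{Gies} and \ref{codim}, $\Mov(M)$ contains the image of every cell. By convexity it contains $\theta(\cD)$. If it were larger, it would contain the image of a non-empty open subset of the boundary of $\cD$.

This subset is not contained in the light cone. Indeed, $O(L)$ has finite covolume, so the mirrors of roots accumulate at every isotropic ray. Hence there is a rational $x\in L^+\cap\overline\cD$, orthogonal to a root $s\in L$, with $\theta(x)\in\Mov(M)$.

The point $x$ lies in the closure of a cell, so $\theta(x)$ is nef on some $M_h$. By Proposition \ref{lift}, a non-zero multiple of $\theta(s)$ is effective on $M_h$, and
\[\theta(x)^7\cdot\theta(s)=105\,(x^2)^3\,(x,s)=0.\]
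Thus $\theta(x)^7\cdot D=0$ for some prime divisor $D$. On the other hand, $\theta(x)$ is the sum of an ample class and a movable class. So its restriction to $D$ is nef and big, a contradiction.
\end{proof}

\begin{theorem}\label{Bir}
Let $K$ be the group of automorphisms of $M$ acting trivially on $\NS(M)_\Q$. Then $K$ is finite and $\Bir(M)\cong K\rtimes\Gamma$. In particular, $\Bir(M)$ is generated by $K$, $\McL{:}2$ and the three involutions $f_{\iota_b},f_{\iota_c},f_{\iota_d}$.
\end{theorem}
\begin{proof}
Since $M$ is smooth with trivial canonical bundle, every $f\in\Bir(M)$ is an isomorphism in codimension one. So $f$ induces a linear automorphism $g$ of $L_\Q$, which preserves $\cD$ by Lemma \ref{Mov}.

Choose a rational generic $h$ such that $gh$ is generic. Then $f:M_h\dashrightarrow M_{gh}$ carries an ample class to an ample class, and hence it is an isomorphism. By Proposition \ref{lift}(1), $g$ preserves $(x^2)^4$. As it also preserves $\cD$, it is an isometry. It therefore permutes the simple roots of $\cD$, and these span $L$ by Lemma \ref{L}. Thus $g\in\Gamma$.

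We have obtained a homomorphism $\Bir(M)\to\Gamma$, and Proposition \ref{action} gives a section of it. An element of the kernel fixes an ample class, so the kernel is $K$. Since $\Pic(M)_\Q=\NS(M)_\Q$, the group $K$ preserves an ample line bundle, and so it is a linear algebraic group. If it had positive dimension, it would contain $\mathbf G_a$ or $\mathbf G_m$, and $M$ would be ruled. This contradicts the triviality of the canonical bundle. The last assertion follows from Theorem \ref{gen}.
\end{proof}

\end{document}
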